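# Range and statistics of the iterated star-triangle transformation on frustrated Ising lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Complex couplings appear when the star-triangle transformation is iterated on a triangular Ising lattice with couplings of both signs. Hilhorst showed that the variables $S=1/\sinh 2K$ stay real or imaginary and that their three possible "colors" obey two parity rules. We prove that these rules describe the range of the evolution exactly: every finite pattern of couplings that they allow is approximated arbitrarily well by an iterate of a real lattice. The proof rests on a finite invariant measure. In the corresponding stationary state the colors are governed by two independent critical Ising models, and in the isotropic case they have the densities $14/27$, $11/54$, and $5/18$. The measure also makes the confinement quantitative. For a Gaussian spin glass at any positive temperature, for example, the mean of $|\log|S||$ is bounded uniformly in the number of iterations and in the lattice size. Almost every real periodic lattice becomes real again infinitely often and has a limiting time-averaged distribution of couplings.

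## 1 Introduction

Three Ising spins coupled pairwise by $K_1,K_2,K_3$ have, up to a constant factor, the same Boltzmann weight as three spins coupled by suitable $p_1,p_2,p_3$ to a fourth spin that is summed over [3]. The passage between these descriptions is the star-triangle (ST) transformation. We study its iteration on lattices without boundaries.

### 1.1 Star-triangle evolution

Transforming all up-triangles of a triangular lattice $\mathcal T(0)$ gives a hexagonal lattice $\mathcal H(0)$. Transforming all down-stars of the latter gives a triangular lattice $\mathcal T(1)$. Repetition produces the *ST evolution*

$$\mathcal T(0)\mapsto\mathcal H(0)\mapsto\mathcal T(1)\mapsto\mathcal H(1)\mapsto\cdots. \tag{1.1}$$

We call a triangular lattice *real* if all its couplings $K$ are real and nonzero.

Following Hilhorst [1], we describe a triangle side by $(S,C)=(1/\sinh 2K,\coth 2K)$ and a star leg by $(S,C)=(\sinh 2p,\cosh 2p)$. A bond is *black* if $S^2>0$, *red* if $-1<S^2<0$, and *green* if $S^2<-1$. The colored bonds form the set

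$$X=\{(S,C):\ C^2-S^2=1,\ S^2\in\mathbb R\setminus\{0,-1\}\},$$

which consists of four arcs of each color. A lattice with bonds in $X$ will be called *admissible* if it obeys two rules:

- **(EG)** Every triangle, or every star, has an even number of green bonds.
- **(ER)** Every site of the triangular lattice, or every hexagon of the hexagonal lattice, has an even number of red bonds.

The main result of [1] (Theorems 1 and 10 there) is that ST evolution preserves admissibility. The iterates of a real lattice therefore have $S\in\mathbb R\cup i\mathbb R$.

This result does not say whether the iterates obey further constraints, nor whether the couplings drift to $0$ or $\infty$ along the axes. The evolution and the limit of a distribution of couplings are listed as open problems in [1].

### 1.2 Earlier work

ST evolution goes back to the renormalization transformation of Hilhorst, Schick, and van Leeuwen [2]. Kashaev [4] related it to an integrable equation on $\mathbb Z^3$, studied further in [5, 6]. George [7] showed that for periodic ferromagnets the dynamics is linearized on a Prym variety. De Tilière and Rey [8] classified frustrated isoradial Ising models of genus one.

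A single ST transformation is an analytic continuation of the spherical cosine law. Petrera and Suris [9] computed the Jacobian of that map and found its integrals and invariant volume forms. The local density used below is one of their volume forms multiplied by powers of their integrals. Product measures preserved by other integrable maps are studied in [10, 11], and for domino shuffling in [12].

The relations between pairs of nonintersecting polygon configurations, the free-fermion six-vertex model, and the product of two Ising models are known from the work of Nienhuis, Dubédat, and Boutillier and de Tilière [13, 14, 15]. We use them in Sections 3.1 and 4.2.

### 1.3 This work

Our main result is the converse of Hilhorst's theorem: (EG) and (ER) are the only local constraints on the iterates of real lattices, for the colors and for the bond strengths alike. The tool is an invariant measure that has finite mass on all three colors. It also yields an exactly solvable stationary state and bounds on a spin glass that hold for all times.

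Section 2 collects the formulas. Section 3 states the main theorem and recasts the parity rules. Section 4 constructs the invariant measure and solves its color statistics. Section 5 proves the main theorem. Section 6 treats random initial lattices, and Section 7 concludes.

## 2 The star-triangle transformation formula

### 2.1 A single move

Throughout, $\{i,j,k\}=\{1,2,3\}$. In both directions the ST transformation reads [1, 3]

$$S_i'=\frac{F^{1/2}}{S_jS_k},\qquad C_i'=\frac{C_i+C_jC_k}{S_jS_k},\qquad F=C_1^2+C_2^2+C_3^2+2C_1C_2C_3-1. \tag{2.1}$$

We call one application of (2.1) a *move*. Put $g=\operatorname{sgn}C^2$ and $s=\operatorname{sgn}S^2$, so that $(g,s)$ equals $(+,+)$, $(+,-)$, $(-,-)$ for black, red, green.

A triplet in $X^3$ is *even* if $g_1g_2g_3=1$. In that case $C_jC_k$ lies on the same axis as $C_i$, and $F$ is real. An even triplet is *regular* if $F$ and the three numbers $C_i+C_jC_k$ are nonzero. A regular triplet is mapped to an even triplet in $X^3$, with

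$$S_i'=\lambda S_i,\qquad \lambda=\frac{F^{1/2}}{S_1S_2S_3},\qquad g_i'=g_is_js_k,\qquad s_i's_i=s_j's_j. \tag{2.2}$$

Expanding with $S_i^2=C_i^2-1$ gives

$$C_i'+C_j'C_k'=\frac{C_iF}{S_i^2S_jS_k}=C_iS_j'S_k'.$$

Hence a second move restores the $C_i$, and it restores the $S_i$ up to a common sign. The outgoing triplet is regular, with $F'=\lambda^4(S_1S_2S_3)^2$.

Unless stated otherwise we use the *standard root* $F^{1/2}$, for which $\lambda\in\mathbb R_+\cup i\mathbb R_+$. Reversing all three $S_i$ does not change this $\lambda$. The fourth power of the move is then the identity, so the move is a bijection of the regular triplets.

Differentiation of (2.1) gives

$$\frac{\partial C_a'}{\partial C_b}=\frac{S_a^2}{S_1S_2S_3}\,\Gamma_{ab}\,\frac1{S_b},\qquad \Gamma_{ii}=1,\quad \Gamma_{ij}=-C_k'.$$

Since $\det\Gamma=-F'$, we obtain, as in [9],

$$\det(\partial C'/\partial C)=-\lambda^4. \tag{2.3}$$

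### 2.2 Coordinates

The moves of (1.1) are labeled by the points $x\in\mathbb Z^3$. The move at $x$ takes the bonds $(x,1),(x,2),(x,3)$ to the bonds $(x+e_1,1),(x+e_2,2),(x+e_3,3)$. We call $x_1+x_2+x_3$ the *level* of $x$ and of $(x,i)$. The bonds of level $2n$ form $\mathcal T(n)$ and those of level $2n+1$ form $\mathcal H(n)$. The planar picture is recovered by projecting along $(1,1,1)$. A *step* consists of all moves of one level.

We identify the bond $(x,i)$ with the square face that has bottom corner $x$, side corners $x+e_j$ and $x+e_k$, and top corner $x+e_j+e_k$. A triangle side joins the side corners, and a star leg joins the bottom to the top. The move at $x$ replaces the three lower faces of the unit cube at $x$ by its three upper faces.

The faces of level $t$ project to a rhombic tiling of the plane. Three faces meet at each vertex of level $t$ or $t+2$, and six at each vertex of level $t+1$. Rule (EG) refers to the threefold vertices and rule (ER) to the sixfold ones.

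The *column* of $(x,i)$ consists of the bonds $(x+qe_i,i)$ with $q\in\mathbb Z$. It meets each level once. An $N\times N$ *lattice* is one that is periodic under the vectors $N(e_i-e_j)$. Its $3N^2$ columns are labeled by $i$ and by $(x_j,x_k)$ modulo $N$, so at every level it is a point of $X^{3N^2}$. The way in which a step groups the columns into triplets depends only on the level modulo $N$. When comparing different levels geometrically, we identify them by translation along $e_3$.

### 2.3 The choice of the root

Other choices of the roots change only the signs of the $S$ and $C$. To see this, fix a vertex $v$. Reverse $S$ on the twelve faces that contain $v$, and reverse $C$ on the six of them that have $v$ as a side corner. Substitution in (2.1) shows that each of the eight cubes at $v$ still represents a move.

For $v=x+(1,1,1)$ this operation reverses the root at $x$ and affects no other move of the same or a lower level. Working upward level by level, we can pass from any choice of roots to any other. In particular $S^2$, the colors, and regularity do not depend on the choice.

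## 3 Bond color evolution

Our main result is the following.

**Theorem 1.** *For an infinite triangular lattice $\mathcal T^*$ with bonds $(S^*,C^*)\in X$ the following are equivalent.*

*(i) $\mathcal T^*$ is admissible.*

*(ii) For every finite set $W$ of bonds and every $\delta>0$ there are a real lattice $\mathcal T(0)$ and an integer $n$ such that $\mathcal T(n)$ satisfies $|S^2-S^{*2}|<\delta$ on $W$.*

*In (ii), with a suitable choice of the roots, the pairs $(S,C)$ themselves can be brought within $\delta$ of $(S^*,C^*)$.*

That (ii) implies (i) is Hilhorst's theorem, since $S^2$ determines the color through open conditions. We prove the converse in Section 5. Here we put the parity rules in the form needed for that proof.

### 3.1 Sign fields

**Definition 2.** *A sign field assigns a sign $\epsilon_j(x)$ to each edge from $x$ to $x+e_j$, in such a way that on each face $(x,i)$*

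$$\epsilon_j(x)\epsilon_k(x)=g_i(x),\qquad \epsilon_j(x+e_k)=-s_i(x)\,\epsilon_j(x), \tag{3.1}$$

*for both orderings of $j$ and $k$.*

In words, two signs enter a face through its *lower edges*, those at the bottom corner, and leave through the opposite edges. If they are opposite, the bond is green and both pass unchanged. If they are equal, the bond is either red and both pass unchanged, or black and both are reversed. This is the ice rule of the six-vertex model.

**Property 3.** *A lattice is admissible if and only if it carries a sign field, which is then unique up to an overall sign. The sign field extends uniquely through every regular move, forward or backward.*

*Proof of Property 3.* By (3.1) any one sign of a face determines the other three. Two edges that meet at the bottom or top corner have product $g$. Two that meet at a side corner have product $-gs$, and $gs=-1$ exactly for red bonds. The plane being simply connected, a sign field exists if and only if these factors multiply to $1$ around every vertex. This is (EG) at the threefold vertices and (ER) at the sixfold ones.

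Now consider the move at $x$. The lower edges of the outgoing face $(x+e_k,k)$ already carry signs. Their product is $s_is_jg_k$, which equals $g_k'$ by (2.2), as required. The new edge from $x+e_j+e_k$ to $x+(1,1,1)$ lies on two outgoing faces. These prescribe for it the signs $s_k's_j\epsilon_i(x)$ and $s_j's_k\epsilon_i(x)$, which agree by (2.2).

The backward statement follows by point reflection of the cube. This reflection preserves (3.1), and the inverse move again has the form (2.1). $\square$

Property 3 reproves that admissibility is preserved.

### 3.2 Generic lattices

The irregular triplets form a null set among the even ones, with respect to arc length on $X$. By (2.3), moves and their inverses send null sets to null sets. Moreover, each move of the evolution involves only finitely many initial bonds.

It follows that a random admissible lattice whose finite-dimensional distributions have densities almost surely meets only regular triplets, both forward and backward. In particular, this can be achieved by an arbitrarily small perturbation of any admissible lattice that keeps each bond on its arc.

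## 4 Invariant measure and equilibrium colors

### 4.1 The measure

For $0<\mu<1$ define a measure on $X$ by

$$dm_\mu=|S|^{-1-\mu}\,|dC|. \tag{4.1}$$

On the black, red, and green arcs we put $|S|=\sinh\theta$, $\sin\theta$, and $\cosh\theta$, respectively. In each case $dm_\mu=|S|^{-\mu}d\theta$, and the masses of the three colors are

$$2B\!\left(\tfrac{1-\mu}2,\tfrac\mu2\right),\qquad 2B\!\left(\tfrac{1-\mu}2,\tfrac12\right),\qquad 2B\!\left(\tfrac12,\tfrac\mu2\right).$$

All three are finite. For $a+b+c=1$ the reflection formula gives $B(a,b)=\Gamma(a)\Gamma(b)\Gamma(c)\sin(\pi c)/\pi$. Therefore

$$\text{black}:\text{red}:\text{green}=1:\sin\vartheta:\cos\vartheta,\qquad \vartheta=\pi\mu/2. \tag{4.2}$$

We write $\hat m_\mu$ for $m_\mu$ normalized to a probability measure. Its tails as $u\to\infty$ are

$$\hat m_\mu(|S|>u)=O(u^{-\mu}),\qquad \hat m_\mu(|S|<1/u)=O(u^{\mu-1}). \tag{4.3}$$

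**Theorem 4.** *Give each column of the $N\times N$ lattice an exponent $\mu\in(0,1)$, such that the three exponents that meet in any move have sum $1$. Let $M$ be the product of the corresponding measures $\hat m_\mu$. Then each step is, up to null sets, an $M$-preserving bijection between the admissible lattices of two consecutive levels.*

*Proof of Theorem 4.* By (2.2) and (2.3), a move multiplies $\prod_i|S_i|^{-1-\mu_i}|dC_i|$ by

$$|\lambda|^{\,4-3-(\mu_1+\mu_2+\mu_3)}=1.$$

A step applies this measure-preserving bijection to $N^2$ disjoint triplets. By Property 3, the step and its inverse both preserve admissibility. $\square$

### 4.2 Equilibrium colors

Let the exponents $\mu_1,\mu_2,\mu_3$ now depend only on the bond orientation. Let $\nu_N$ be $M$ conditioned on admissibility, and put

$$\vartheta_i=\pi\mu_i/2,\qquad \sinh 2J_i=\tan\vartheta_i.$$

The condition $\sum_i\mu_i=1$, which came from the Jacobian, becomes

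$$\sinh2J_1\sinh2J_2+\sinh2J_2\sinh2J_3+\sinh2J_3\sinh2J_1=1.$$

This is the critical surface of the homogeneous triangular Ising ferromagnet [16].

We need two known facts about that model. First, its Gibbs state is unique. Indeed, the $J_i$ are the critical isoradial couplings of a lattice of acute triangles, and the wired critical random-cluster model on a doubly periodic isoradial graph has no infinite cluster for $1\le q\le4$ [17]. For $q=2$ this means zero spontaneous magnetization. Second, in the isotropic case the nearest-neighbor correlation is $2/3$ [16, 18].

**Theorem 5.** *As $N\to\infty$, the measures $\nu_N$ converge, in total variation on each finite set of bonds, to a state $\nu$ of the infinite lattice that is invariant under ST evolution. It has the following properties.*

*(a) Given the colors, the bonds are independent. Each has the law $\hat m_{\mu_i}$ conditioned on its color.*

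*(b) The set of green bonds has the law of the set of bonds across which $\sigma\sigma'$ changes sign. Here $\sigma$ and $\sigma'$ are independent critical Ising configurations with couplings $J_i$.*

*(c) For $\mu_1=\mu_2=\mu_3=1/3$, a bond is black, red, or green with probability*

$$\frac{14}{27},\qquad \frac{11}{54},\qquad \frac5{18},$$

*respectively.*

*Proof of Theorem 5.* Admissibility involves only the colors, so (a) holds for $\nu_N$. By (4.2), an admissible coloring has a probability proportional to

$$\prod_{e\ \rm red}\sin\vartheta_e\prod_{e\ \rm green}\cos\vartheta_e. \tag{4.4}$$

We rewrite this as a double Ising model, as in [15]. Let $\eta_e=\sigma_u\sigma_v$, where $\sigma$ is a spin configuration on the torus and $e$ joins $u$ to $v$. Let $\eta'$ be any assignment of signs to the bonds with product $+1$ around each triangle. Give the pair the weight $\prod_e e^{J_e(\eta_e+\eta_e')}$. For each bond define

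$$\phi^{\rm green}=\mathbf 1_{\eta\ne\eta'},\qquad \phi^{\rm black}=\frac{\mathbf 1_{\eta=\eta'}}{1+\eta\sin\vartheta},\qquad \phi^{\rm red}=\frac{\mathbf 1_{\eta=\eta'}\;\eta\sin\vartheta}{1+\eta\sin\vartheta}.$$

These three functions add up to $1$. Since $\tanh2J=\sin\vartheta$ and $1/\cosh2J=\cos\vartheta$, multiplying them by $e^{J(\eta+\eta')}/\cosh2J$ turns them into

$$\cos\vartheta\,\mathbf 1_{\eta\ne\eta'},\qquad \mathbf 1_{\eta=\eta'},\qquad \eta\sin\vartheta\,\mathbf 1_{\eta=\eta'}.$$

Fix any coloring $\kappa$ and sum the product of these factors over $\sigma$ and $\eta'$. The indicators determine $\eta'$ from $\eta$, and this $\eta'$ is allowed exactly when (EG) holds. The remaining sum $\sum_\sigma\prod_{e\ \rm red}\eta_e$ equals $2^{N^2}$ if (ER) holds and vanishes otherwise. We thus recover (4.4), restricted to admissible colorings. Summing over the colors outside a set $W$ yields

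$$\nu_N(\text{the colors on }W\text{ are }\kappa)=\Big\langle\prod_{e\in W}\phi_e^{\kappa(e)}\Big\rangle_N. \tag{4.5}$$

The fields $\eta$ and $\eta'$ are independent. Inside any box, each is conditionally the field of bond variables of an Ising model with some boundary condition. By uniqueness of the Gibbs state, (4.5) converges as $N\to\infty$. Together with (a), this gives the convergence of $\nu_N$. The preimage of a local event under a step is local, so the invariance of $\nu_N$ passes to $\nu$.

Statement (b) follows from (4.5) and $\phi^{\rm black}+\phi^{\rm red}=\mathbf 1_{\eta=\eta'}$.

In the isotropic case $\sin\vartheta=1/2$, and $\eta_e$ and $\eta_e'$ each equal $+1$ with probability $5/6$. Hence

$$\nu(\text{green})=2\cdot\frac56\cdot\frac16=\frac5{18},\qquad \nu(\text{red})=\frac13\cdot\frac{25}{36}-\frac1{36}=\frac{11}{54}.$$

The remaining probability is $14/27$. $\square$

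## 5 The range of ST evolution

We now prove Theorem 1. The last bond of a column depends affinely on the first, so we can try to steer it by a single initial coupling. The obstacle is that real couplings have $|C|>1$, which leaves an interval of values out of reach. We shrink that interval by giving the lattice a long past, which is supplied by recurrence.

### 5.1 Steering one bond

**Definition 6.** *A real history is an ST evolution that starts from a real lattice at some even level $t_0$ and has only regular moves, together with one of its two sign fields. The roots may be chosen freely.*

*The parent of a bond or an edge is the move that produces it. This is $x-e_i$ for the bond $(x,i)$, and $x-e_j-e_k$ for the edge from $x$ to $x+e_i$.*

*The shadow of the bond $(y,i)$ is the set of moves $x$ with $x_j\ge y_j$ and $x_k\ge y_k$.*

A bond or an edge sign is computed from the moves that are componentwise at most equal to its parent. Hence changing the initial coupling in the column of $(y,i)$ has no effect on anything whose parent is outside the shadow.

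**Property 7.** *Consider a real history and a bond $b=(y,i)$ above its initial level. Let $E$ be a finite set of its bonds and edges whose parents lie outside the shadow of $b$. Let $\delta>0$, and let $(S^*,C^*)\in X$ satisfy $\operatorname{sgn}C^{*2}=\epsilon_j(y)\epsilon_k(y)$.*

*Then there is a real history, starting at a lower level, in which $b$ is within $\delta$ of $(S^*,C^*)$, the bonds of $E$ have changed by less than $\delta$, and the edges of $E$ have kept their signs.*

*Proof of Property 7.* By symmetry we take $i=3$. The lower edges of $b$ have parents outside the shadow, and we add them to $E$.

*Step 1: affine dependence.* Each move along the column of $b$ acts as

$$C_3\mapsto\frac{C_3+C_1C_2}{S_1S_2},$$

where the bonds $1$ and $2$ have parents outside the shadow. If we vary only the initial bond of the column, the value of $C$ at $b$ is therefore an affine function of the initial value of $C$. Its slope is

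$$A=\prod (S_1S_2)^{-1},$$

the product running over the moves of the column below $b$.

Each of these moves maps the axis of its $C_3$ onto the axis of its $C_3'$. So the affine function maps $\mathbb R$ onto the axis that contains the present value at $b$. By (3.1) this axis also contains $C^*$.

Real couplings realize all initial values with $|C|>1$. They therefore reach the whole axis except for a segment of length $2|A|$. Only finitely many initial values make a move of the column below $b$ irregular.

If $|A|$ is small enough, we can thus bring $C$ at $b$ as close to $C^*$ as required. Then $S$ is close to $\pm S^*$, and the root at the parent of $b$ fixes the sign. None of this affects $E$. A final small perturbation makes all the other moves regular (Section 3.2).

It therefore suffices to find real histories in which $|A|$ is arbitrarily small, the bonds of $E$ have changed by less than $\delta/2$, and the edges of $E$ have kept their signs.

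*Step 2: a long past.* Let $\Delta$ be the finite set of bonds of level $t_0$ on which $b$ and $E$ depend. Choose an open neighborhood $O$ of their couplings in which the following hold:

- the finitely many moves involved stay regular, the roots being continued continuously;
- the bonds of $E$ change by less than $\delta/2$, and its edges keep their signs;
- the slope $A_0$ from level $t_0$ to $b$ stays bounded.

Take an even $N$ so large that the bonds of $\Delta$ lie in distinct columns of the $N\times N$ lattice. We also require that for some $c$ the column of orientation $2$ with $(x_1,x_3)\equiv(y_1,c)$ contains none of them. We call this column *special*.

Let $V$ be the set of real $N\times N$ lattices of level $t_0$ whose restriction to $\Delta$ lies in $O$. Let $\Psi$ be the map that performs $N$ backward steps with the standard root. Through the column labels it maps the admissible lattices of level $t_0$ to themselves, and it preserves each measure of Theorem 4.

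Let $G$ be the sum of $\log|S_1S_2|$ over the $N$ moves in the column of $b$ that $\Psi$ undoes. By (4.3), $G$ is integrable. Birkhoff's theorem gives the existence, almost everywhere and in $L^1$, of

$$\bar G(\omega)=\lim_{r\to\infty}\frac1r\sum_{l=0}^{r-1}G(\Psi^l\omega).$$

We show in Step 3 that $\bar G>0$ on a subset of $V$ of positive measure. By Poincaré's recurrence theorem, that subset contains a lattice $\omega$ whose evolution is regular and for which $\Psi^r\omega\in V$ for infinitely many $r$.

For each such $r$, start a real history from $\Psi^r\omega$ at the even level $t_0-rN$. It passes through $\omega$ at level $t_0$. Since $\omega$ is black, we can take its sign field there to be the original one. Above level $t_0$ we use the continued roots. This history reproduces $E$ as required, and

$$|A|=|A_0|\exp\Big(-\sum_{l=0}^{r-1}G(\Psi^l\omega)\Big)\longrightarrow0.$$

*Step 3: positivity of $\bar G$.* Let $\chi$ and $\chi'$ be the indicators of $x_1\equiv y_1$ and of $x_3\equiv c$ modulo $N$. For $0<\alpha<1/6$ choose the exponents

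$$\mu_1=\tfrac13+\alpha\chi',\qquad \mu_2=\tfrac13-\alpha\chi-\alpha\chi',\qquad \mu_3=\tfrac13+\alpha\chi.$$

They are constant along columns and have sum $1$, so Theorem 4 applies. The special column has the exponent $\mu=\frac13-2\alpha$, which tends to $0$ as $\alpha\to1/6$. All other exponents stay in $[1/6,1/2]$.

The real bonds fill two of the four black arcs. By (4.2) they have $\hat m$-mass at least $1/5$, whatever the exponent. Since $O$ does not constrain the special column, there is a constant $D$, independent of $\alpha$, such that $M(V)\ge1/D$.

Let $P=M(\,\cdot\mid V)$. By Theorem 4, the image of $P$ at every lower level has density at most $D$ with respect to $M$.

Of the $2N$ terms $\log|S|$ in $G\circ\Psi^l$, exactly one belongs to the special column. The others have $P$-expectations that are bounded uniformly in $l$ and $\alpha$. For any $T>0$, the special term has expectation at least

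$$T\big(1-D\,\hat m_\mu(|S|<e^T)\big)-D\int_{|S|<1}\big|\log|S|\big|\,d\hat m_\mu. \tag{5.1}$$

As $\mu\to0$, the total mass of $m_\mu$ diverges. The mass $m_\mu(|S|<e^T)$ and the integral $\int_{|S|<1}|\log|S||\,dm_\mu$ stay bounded. Hence (5.1) tends to $T$.

Taking first $T$ large and then $\alpha$ close to $1/6$, we obtain $\int G\circ\Psi^l\,dP\ge1$ for all $l$. Convergence in $L^1$ gives $\int\bar G\,dP\ge1$, so $\bar G>0$ on a subset of $V$ of positive measure. $\square$

### 5.2 Main theorem

*Proof of Theorem 1.* Let $\mathcal T^*$ be admissible. Place it on an even level in such a way that every bond $(x,i)$ of $W$ has $x$ in a box $Q=\{0,\dots,L-1\}^3$. After a small perturbation, $\mathcal T^*$ extends to a regular evolution on all of $\mathbb Z^3$, with a sign field $\epsilon^*$. We call this evolution the *target*.

The bonds of $W$ are computed by moves in $Q$ from the *floor bonds* $(x,i)$, which have $x\in Q$ and $x_i=0$. It suffices to find a real history whose floor bonds are close to those of the target, because the roots in $Q$ can then be chosen to match.

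We start from a homogeneous ferromagnet at a level $t_0<-2L-2$. All its iterates are black, and $\epsilon_j(x)=(-1)^{x_1+x_2+x_3}$ is a sign field. We then apply Property 7 finitely many times, with sufficiently small tolerances.

*Step 1: the signs on the axes.* We first arrange that

$$\epsilon_j(pe_j)=\epsilon_j^*(pe_j),\qquad 0\le p<L,\quad j=1,2,3. \tag{5.2}$$

Among the $2L$ edges of each negative axis that are nearest to the origin, $L$ have each sign. The parents of these edges have three negative coordinates. They lie outside all the shadows used below, so we may keep these signs throughout.

Treat the bonds $((p,q,0),3)$ with $0\le p<L$ and $-2L\le q<0$ in lexicographic order. Such a bond and its two upper edges have the parent $(p,q,-1)$. This parent is outside the shadows of the later bonds, so what has been set can be kept.

For fixed $p$, the sign $\epsilon_1$ starts at $(p,-2L,0)$, on an edge whose parent is also outside these shadows. It crosses $2L$ faces and arrives at $(p,0,0)$. On the way it meets $2L$ signs $\epsilon_2$.

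At each face Property 7 lets us choose any color compatible with the two entering signs. We can always choose red or green, which changes neither sign. Where the entering signs are equal we may instead choose black, which reverses both.

If the starting sign differs from $\epsilon_1^*(p,0,0)$, we make exactly one of the $2L$ bonds black. Otherwise we make none of them black. Each earlier value of $p$ has reversed at most one of the signs $\epsilon_2$. Since $p<L$, both signs still occur among them, and so a suitable bond exists.

This gives (5.2) for $j=1$. The cases $j=2,3$ follow by cyclic permutation of the coordinates. The shadows used for axis $j$ lie in $x_j\ge0$, whereas the parents of the edges on the other two axes have $x_j=-1$. Signs that have already been set are therefore kept.

*Step 2: the floor.* Treat the bonds $((p,q,0),3)$ with $0\le p,q<L$ in lexicographic order. When we reach a bond, its lower edges have the signs of the target. This follows from (5.2) and from (3.1) applied to the earlier bonds, which already have the target's colors. Property 7 therefore brings the bond close to its target value.

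The shadow of this bond lies in $\{x_1\ge0,\ x_2\ge0\}$. It contains no parent of an axis edge, of an earlier bond of this floor, or of a floor bond of another orientation. All of these can be kept.

Treating the other two orientations in the same way completes the floor. The initial level and the level of $W$ are both even, so $W$ lies in some $\mathcal T(n)$. By Section 2.3, the statement about $S^2$ holds for every choice of the roots. $\square$

**Corollary 8.** *Let the initial couplings be independent, each with an everywhere positive density. Then a finite color pattern occurs with positive probability in some $\mathcal T(n)$ if and only if it extends to an admissible coloring of the plane.*

*Proof of Corollary 8.* The inequalities of Theorem 1(ii) hold on an open set of values of finitely many initial couplings. Necessity follows from Property 3. $\square$

## 6 Evolution of a spin glass

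### 6.1 Bounds that are uniform in time and size

Let the couplings of $\mathcal T(0)$ be real, independent, and identically distributed. By symmetry all bonds have the same law $\rho_t$ after $t$ steps. Write $\hat m=\hat m_{1/3}$, and let

$$H(\rho\,|\,\hat m)=\int\log(d\rho/d\hat m)\,d\rho$$

denote relative entropy. We assume that $H_0=H(\rho_0\,|\,\hat m)$ is finite.

On the real bonds $dm_{1/3}=2|\sinh2K|^{-2/3}dK$. Hence $H_0$ is finite whenever $K$ has a bounded density and a finite mean. This includes the Gaussian spin glass at every positive temperature. It is also finite for the uniform and Gaussian distributions of $S$ used in [1].

**Theorem 9.** *On the infinite lattice and on every $N\times N$ lattice, for all $t\ge0$,*

$$H(\rho_t\,|\,\hat m)\le H_0,\qquad \int\big|\log|S|\big|\,d\rho_t\le4H_0+c_0, \tag{6.1}$$

*where $c_0$ is an absolute constant.*

*On the infinite lattice, every sequence of time averages of the law of the whole lattice, over increasingly long initial intervals, has a subsequence that converges on all local events. The limit is invariant under ST evolution, and its finite-dimensional distributions have densities.*

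*Proof of Theorem 9.* Let $P_t$ be the law of the $N\times N$ lattice, and let $M=\hat m^{\otimes3N^2}$. The law $P_0$ is carried by admissible lattices, so Theorem 4 gives

$$H(P_t\,|\,M)=H(P_0\,|\,M)=3N^2H_0.$$

Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. This proves the first bound on the torus.

On the infinite lattice, finitely many bonds at step $t$ depend on finitely many initial bonds. They have the same law as on a sufficiently large torus, so the bound holds there too.

For the second bound we use the entropy inequality

$$\int f\,d\rho\le H(\rho\,|\,\hat m)+\log\int e^f\,d\hat m$$

with $f=\frac14|\log|S||$. By (4.3), the constant $c_0=4\log\int e^f\,d\hat m$ is finite.

Next tile a large torus by translates of an $L\times L$ block. The same argument shows that the law of such a block has relative entropy at most $3L^2H_0$ at all times. By convexity, so have its time averages. Their densities are therefore uniformly integrable, and hence weakly relatively compact in $L^1$.

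A diagonal subsequence over $L$ converges on all local events, to a state whose finite-dimensional distributions have densities. For an average over $T$ steps, the probabilities of an event and of its preimage differ by at most $1/T$. The preimage of a local event is local, so the limit is invariant. $\square$

In particular, for every $u>1$ the probability that $|S|$ lies outside $[1/u,u]$ is at most $(4H_0+c_0)/\log u$. No probability escapes to $0$ or $\infty$, however long the evolution is run.

### 6.2 Periodic lattices

On a torus we can also describe individual orbits.

**Theorem 10.** *For Lebesgue-almost every real $N\times N$ lattice $\mathcal T(0)$ the following hold.*

*(a) For every $\delta>0$, the set of $n$ for which $\mathcal T(n)$ is real and within $\delta$ of $\mathcal T(0)$ has positive lower density.*

*(b) The empirical distribution of the bonds of $\mathcal T(0),\dots,\mathcal T(n)$ converges weakly to a probability measure on $X$.*

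*(c) For every $\delta>0$ and all sufficiently large $n$, every bond of $\mathcal T(n)$ satisfies*

$$n^{-1-\delta}\le|S|\le n^{1+\delta}.$$

*Proof of Theorem 10.* One iteration preserves the probability measure $\nu_N$. The real lattices form an open subset of the admissible ones, on which $\nu_N$ has the same null sets as Lebesgue measure.

By Birkhoff's theorem, almost every point of a measurable set returns to it with positive frequency. Applying this to a countable base of open sets of real lattices gives (a).

The same theorem, applied to a countable convergence-determining family of bounded continuous functions, gives (b). The limit is the conditional law of a uniformly chosen bond, given the invariant events.

For (c), fix an orientation $i$ and choose the exponents so that $\mu_i(1+\delta)>1$. By invariance and (4.3), the probability that some bond of orientation $i$ in $\mathcal T(n)$ has $|S|>n^{1+\delta}$ is summable in $n$. The Borel–Cantelli lemma gives the upper bound. Choosing $(1-\mu_i)(1+\delta)>1$ gives the lower bound in the same way. All these measures have the same null sets. $\square$

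## 7 Conclusion

The parity rules of [1] describe the range of ST evolution completely: the closure of the set of iterates of real lattices, taken locally within $X$, is the set of admissible lattices. That set carries an explicit stationary state whose colors are those of a critical double Ising model. The underlying finite measure controls the iterates of a spin glass uniformly in time and size. On a torus it shows that almost every real lattice returns to real couplings infinitely often.

Several questions remain.

1. On the infinite lattice we obtain convergence of the time-averaged law only along subsequences. We do not claim that the limit is $\nu$, and because the evolution is integrable we expect it to depend on the initial law.
2. Section 6 does not cover atomic distributions such as $\pm J$.
3. The use of recurrence gives no bound on the number of iterations in Theorem 1.
4. We have not treated boundaries. It would be interesting to know whether some protocol at an advancing boundary, in the sense of [1], has an equally explicit stationary state.
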